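\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf\Large A short proof of edge universality\\ for sparse Erd\H{o}s-R\'enyi digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

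\begin{document}
\maketitle

\begin{abstract}
Consider the Erd\H{o}s-R\'enyi digraph on $N$ vertices with edge probability $N^{-1+\tau}\le p\le 1/2$. Y.~He proved that, at the unit circle, the eigenvalue correlation functions of its normalized adjacency matrix are asymptotically those of the real Ginibre ensemble. We give a short, self-contained proof of this theorem, for the same range of $p$ and with a polynomial rate.

The proof uses no local law, no cumulant expansion and no imported bound on the least singular value. The a priori estimates all come from deleting one vertex and using the invariance of the graph under relabelling.
\end{abstract}

\section{Introduction}

Let $\mathcal A\in\{0,1\}^{N\times N}$ be the adjacency matrix of the Erd\H{o}s-R\'enyi digraph, so that its entries are independent Bernoulli variables with mean $p$. We study
\[
A:=\mathcal A/q\,,\qquad q:=\sqrt{Np(1-p)}\,,
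\]
whose entries have variance $1/N$. When $Np\to\infty$, the empirical spectral distribution of $A$ converges to the uniform law on the unit disc \cite{TV08,GT10,BR19,RT19}. The model for its local statistics is the real Ginibre matrix $W$, which has independent $\mathcal N(0,1/N)$ entries.

For dense matrices, Tao and Vu \cite{TV15} proved local universality when four moments match. Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES21} removed this condition at the edge. Their inputs were the optimal local law of \cite{AEK21} and a supersymmetric estimate on the least singular value of $W-z$ \cite{CES20}.

The sparse case is due to He \cite{He}. He proves local laws for the Hermitizations of $A$ and $A-\E A$ by high-moment cumulant expansions, including the cusp fluctuation averaging of \cite{EKS20,AEK21}. He also uses the Gaussian estimate above and the least singular value theorem of \cite{TV08}. Later work on sparse non-Hermitian matrices treats bulk statistics for complex entries \cite{Osm25} and eigenvectors at lower densities \cite{AT26,HK26}. We know of no other proof of edge universality for $A$.

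For a random matrix $Z$ with eigenvalues $\lambda_1,\dots,\lambda_N$, the $k$-point correlation function $p_k^Z$ is defined, as a measure, by
\[
\int_{\C^k}F\,p_k^Z=\binom Nk^{-1}\,\E\sum_{i_1,\dots,i_k\text{ distinct}}F(\lambda_{i_1},\dots,\lambda_{i_k})\,.
\]
For $\mathbf w\in\C^k$, let $\mathrm p_{\mathbf w}(\mathbf z)$ denote the limit of $p_k^W(\mathbf w+N^{-1/2}\mathbf z)$; see \cite{BS09}. Our aim is to prove the following result, which is \cite[Theorem 1.1]{He} with a rate.

\begin{theorem}\label{main}
Fix $\tau>0$ and let $p\in[N^{-1+\tau},1/2]$. Fix $k\ge1$, a point $\mathbf w\in\C^k$ with $|w_1|=\dots=|w_k|=1$, and $F\in C_c^\infty(\C^k)$. Then, with $c=\min(\tau,1/10)/25$,
\begin{equation}\label{eq:main}
\int_{\C^k}F(\mathbf z)\,\big(p_k^A-p_k^W\big)\big(\mathbf w+N^{-1/2}\mathbf z\big)\,\dd\mathbf z=O(N^{-c})\,.
\end{equation}
In particular, $\int F(\mathbf z)\big[p_k^A(\mathbf w+N^{-1/2}\mathbf z)-\mathrm p_{\mathbf w}(\mathbf z)\big]\dd\mathbf z\to0$ as $N\to\infty$.
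\end{theorem}

\begin{remark}
The proof of \eqref{eq:main} quotes no result from random matrix theory. It uses Rosenthal's inequality and textbook potential theory. The second theorem of \cite{He}, on the spectral radius and on eigenvectors, is not needed and is not reproved here.
\end{remark}

\subsection{Proof outline and new ideas}

By Girko's formula, it suffices to understand the function
\[
L(z,\eta):=\log\det\big((A-z)(A-z)^*+\eta^2\big)
\]
at $\eta=0$. As in \cite{CES21,He}, we compare $A$ with $W$ at a value of $\eta$ slightly below $N^{-3/4}$, and show separately that this regularization is harmless.

\subsubsection*{Deleting one vertex}
The first simplification is that we need only an \emph{upper} bound on the diagonal of the Green function, of size $\psi\approx N^{-1/4}$. A normalized trace is an average of exchangeable terms, so its moments can be computed from the last term alone. That term is an explicit function of the last row $x$ and the last column $y$. In its expansion, each first-order correction is linear in $x$ or in $y$, and therefore has mean zero. This replaces the cusp fluctuation averaging, and the resulting inequality needs no stability analysis.

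We record the mechanism once, in Lemma \ref{lem:exch}, which is in the spirit of Stein's method for concentration \cite{Cha07} and of recursive moment estimates \cite{LS18}. The same lemma excludes small singular values outside the disc, bounds linear statistics, and removes the expectation of $A$. The $2\times2$ Schur complement formula behind it is standard; see e.g.\ \cite{AT26}. In the bound on linear statistics we integrate by parts once in $z$, an idea of \cite{He}.

\subsubsection*{Comparing log-determinants}
Following \cite{TV15}, we apply a Lindeberg argument to $L$ itself, along the interpolation of \cite{KY17}. A Taylor expansion to fourth order gives the error $N\psi^4/q\approx1/q$. Three observations of \cite{He} enter here. The smallness of $\psi$ offsets the large moments of sparse entries, the off-diagonal entries obey a fourth-moment bound, and re-expanding the third-order term gains a factor $1/q$. We need the last two only in expectation, where each is a short recursion in the size of the matrix.

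\subsubsection*{Small singular values}
The second simplification is that the regularization error $L(z,\eta)-L(z,0)$ is only needed on average over $z$. Up to a controlled potential, it is a nonnegative superharmonic function of $z$. A Harnack inequality therefore bounds it by its value at one point outside the spectrum. This replaces \cite{TV08}. For $W$, one Gaussian integration by parts shows that the error is small in mean, which replaces \cite{CES20}.

\subsection*{Organization}
Section \ref{sec2} contains the identities and the exchangeability lemma. Section \ref{sec3} proves the a priori bounds for centered matrices, and Section \ref{sec4} restores the expectation. Section \ref{sec5} contains the comparison. In Section \ref{sec6} we remove the regularization and prove Theorem \ref{main}.

\subsection*{Conventions}
We take $N$ large. An event holds \emph{with very high probability} if its complement has probability $O_D(N^{-D})$ for every $D$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le N^\varepsilon Y$ with very high probability for every fixed $\varepsilon>0$. Such bounds are uniform in indices and spectral parameters.

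Every random variable whose expectation we take has $L^r$-norm at most $C_rN^C$ for all $r$. Exceptional events therefore contribute $O(N^{-D})$, and $\prec$ passes through expectations, conditional expectations and integrals. For $\eta\ge N^{-1}$, all our quantities are $N^C$-Lipschitz in $(z,\eta)$ with very high probability. By a net argument, their bounds then hold simultaneously for all $(z,\eta)$ in the stated domain. We write $D(z,r)$ for an open disc.

\section{Notations and preliminaries}\label{sec2}

We may assume $\tau\le1/10$. Note that $N^{\tau/2}/2\le q\le N^{1/2}$. Call the law of a real variable $b$ \emph{admissible} if
\begin{equation}\label{adm}
\E b=0\,,\qquad\E b^2=N^{-1}\,,\qquad\E|b|^r\le C_rN^{-1}q^{2-r}\quad(r\ge2)\,.
\end{equation}
The entries of $A-\E A$ and of $W$ are admissible, and so is any mixture of these two laws. An admissible variable satisfies $b\prec1/q$.

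Let $b_k$ be independent and admissible, and let $a_k$ be deterministic vectors in a Hilbert space. Rosenthal's inequality (see \cite{Pin94}) states that, for $r\ge2$,
\begin{equation}\label{ros}
\E\Big\|\sum_kb_ka_k\Big\|^r\le C_r\Big(\frac1N\sum_k\|a_k\|^2\Big)^{r/2}+\frac{C_r}{Nq^{r-2}}\sum_k\|a_k\|^r\,.
\end{equation}
For sums of at most $N$ terms, it gives
\begin{equation}\label{ld}
\Big\|\sum_kb_ka_k\Big\|\prec\Big(\frac1N\sum_k\|a_k\|^2\Big)^{1/2}+\frac1q\max_k\|a_k\|\,.
\end{equation}

Unless stated otherwise, $B$ is an $n\times n$ matrix with i.i.d.\ admissible entries. \emph{Every hypothesis and every estimate about $B$ is meant for all $n\in[N-d,N]$, for each fixed $d$.} In particular, each estimate also applies to the minors of $B$.

\subsection{The Green function}
For $X:=B-z$, set $L(z,\eta):=\log\det(XX^*+\eta^2)$. For $\eta>0$, define
\[
U:=\eta(XX^*+\eta^2)^{-1}\,,\qquad V:=\eta(X^*X+\eta^2)^{-1}\,,\qquad R:=X^*(XX^*+\eta^2)^{-1}\,.
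\]
Then
\[
G:=\begin{pmatrix}\eta&X\\-X^*&\eta\end{pmatrix}^{-1}=\begin{pmatrix}U&-R^*\\R&V\end{pmatrix},\qquad L=-\log\det G\,.
\]
We put $\rho:=N^{-1}\tr U=N^{-1}\tr V$. The following relations are checked directly:
\begin{gather}
R^*R+U^2=U/\eta\,,\qquad RR^*+V^2=V/\eta\,,\label{ward}\\
\partial_\eta L=2\tr U\,,\qquad\partial_zL=-\tr R\,,\qquad\nabla_z^2L=4\tr UV\ge0\,,\label{dL}\\
\partial_\eta R=-2RU\,,\qquad-U\le\eta\,\partial_\eta U\le U\,,\qquad-V\le\eta\,\partial_\eta V\le V\,.\label{deta}
\end{gather}
For real vectors $\mathbf u,\mathbf v$ and $h\in\R$, the matrix determinant lemma shows that adding $h\mathbf u\mathbf v^*$ to $B$ increases $L$ by
\begin{equation}\label{rank1}
\log\big(|1+h\,\mathbf v^*R\mathbf u|^2+h^2(\mathbf u^*U\mathbf u)(\mathbf v^*V\mathbf v)\big)\,.
\end{equation}

\subsection{Deleting one vertex}
Let $x,y\in\R^{n-1}$ be the last row and the last column of $B$, without the entry $B_{nn}$. A prime denotes the corresponding quantity for the upper left $(n-1)\times(n-1)$ minor. We write $\E_x$ for the average over $(x,B_{nn})$, $\E_y$ for the average over $(y,B_{nn})$, and $\E'$ for the average over both. Define
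\[
s:=\eta+x^*V'x\,,\qquad t:=\eta+y^*U'y\,,\qquad\xi:=x^*R'y-B_{nn}\,,\qquad S:=|z+\xi|^2+st\,.
\]
Thus $s$ does not depend on $y$, and $t$ does not depend on $x$. Moreover,
\begin{equation}\label{means}
\E's=\E't=\eta+\rho'\,,\qquad\E_x\xi=\E_y\xi=0\,,\qquad\E_x|\xi|^2=\frac{1+\|R'y\|^2}N\le\frac t{N\eta}\,,
\end{equation}
where the last step uses \eqref{ward}.

Let $G_{[ij]}$ be the $2\times2$ submatrix of $G$ with rows $i,n+i$ and columns $j,n+j$. Schur's formula gives
\begin{equation}\label{schur}
L=L'+\log S\,,\qquad G_{[nn]}=\begin{pmatrix}U_{nn}&-\bar R_{nn}\\R_{nn}&V_{nn}\end{pmatrix}=\frac1S\begin{pmatrix}t&z+\xi\\-\bar z-\bar\xi&s\end{pmatrix}.
\end{equation}
After the indices $n$ and $2n$ are moved to the end, it also gives
\begin{equation}\label{block}
G=\begin{pmatrix}G'&0\\0&0\end{pmatrix}+\begin{pmatrix}-R'^*x&-U'y\\V'x&-R'y\\1&0\\0&1\end{pmatrix}G_{[nn]}\begin{pmatrix}-x^*R'&-x^*V'&1&0\\y^*U'&-y^*R'^*&0&1\end{pmatrix}.
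\end{equation}

\subsection{An exchangeability lemma}
Let $\theta_1,\dots,\theta_n$ be real functions of $B$ that are permuted when the vertices are relabelled. Put
\[
\Theta:=\frac1N\sum_{i\le n}\theta_i\,,\qquad\theta:=\frac nN\,\theta_n\,,\qquad\Delta:=\Theta-\Theta'\,.
\]

\begin{lemma}\label{lem:exch}
Let $\lambda,\Lambda\in[N^{-C},N^C]$ be deterministic. Suppose that $\Delta\prec\Lambda$ and
\[
\E'\theta\le(1-\lambda)\Theta'+O_\prec(\lambda\Lambda)\,,\qquad\E'\Delta\prec\lambda\Lambda\,,\qquad\E'[\theta\Delta]\prec\lambda\Lambda^2\,,\qquad\E'\big[|\theta|\Delta^2\big]\prec\lambda\Lambda^3\,.
\]
Then $\Theta_+\prec\Lambda$.
\end{lemma}

\begin{proof}
Fix an integer $r\ge3$ and write $T:=(\Theta')_+$. By exchangeability, $\E\Theta_+^{r+1}=\E[\theta\,\Theta_+^r]$. We use convexity on the left and Taylor's formula on the right:
\[
\E T^{r+1}+(r+1)\E[T^r\Delta]\le\E[T^r\theta]+r\,\E[T^{r-1}\theta\Delta]+r^2\,\E\big[(T+|\Delta|)^{r-2}|\theta|\Delta^2\big]\,.
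\]
Since $T$ depends only on the minor, the hypotheses give
\[
\lambda\,\E T^{r+1}\le N^\varepsilon\lambda\sum_{a=1}^{r+1}\Lambda^a\,\E T^{r+1-a}
\]
for every fixed $\varepsilon>0$. By H\"older's inequality, $\|T\|_{L^{r+1}}\le(r+1)N^\varepsilon\Lambda$. As $r$ is arbitrary, $T\prec\Lambda$. Finally, $\Theta_+\le T+|\Delta|$.
\end{proof}

\section{A priori bounds for the centered matrix}\label{sec3}

\subsection{The diagonal of the Green function}
In this subsection we assume $\big||z|-1\big|\le N^{-1/4}$ and $N^{-9/10}\le\eta\le1$. We set
\[
\gamma\equiv\gamma(z,\eta):=\eta^{1/3}+(1-|z|)_+^{1/2}+\frac1{N\eta}\le3\,.
\]

\begin{proposition}\label{prop:diag}
We have $U_{ii}+V_{ii}\prec\gamma$.
\end{proposition}

We prove this by descending in $\eta$. The induction hypothesis at $\eta$ is that, for some deterministic $K\in[1,N^{\tau/10}]$,
\begin{equation}\label{hyp}
U_{ii}(z,\eta')+V_{ii}(z,\eta')\prec K\gamma(z,\eta')\qquad\text{for all }\eta'\in[\eta,1]\,.
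\end{equation}
Its consequences are collected in the next two lemmas. Define
\[
M:=\begin{pmatrix}0&1/\bar z\\-1/z&0\end{pmatrix},\qquad M_1:=\begin{pmatrix}t/|z|^2&-\bar\xi/\bar z^2\\\xi/z^2&s/|z|^2\end{pmatrix}.
\]

\begin{lemma}\label{lem:vertex}
Assume \eqref{hyp}, and put $\psi:=K\gamma$ and $\chi:=|\xi|+\psi$. Then $|\xi|\le1/4$ with very high probability, and
\begin{equation}\label{sizes}
R_{ij}\prec K\,,\qquad s+t\prec\eta+\rho'+\psi/q^2\prec\psi\,,\qquad(V'x)_j\prec\psi\,,\qquad\E_x\chi^2\prec\psi^2\,.
\end{equation}
Moreover,
\begin{equation}\label{expand}
\begin{gathered}
G_{[nn]}=M+O_\prec(\chi)\,,\qquad G_{[nn]}=M+M_1+O_\prec(\chi^2)\,,\\
U_{nn}=t/|z|^2+O_\prec(\psi\chi)\,,\qquad\log\big(S/|z|^2\big)\prec\chi\,.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{deta} and \eqref{ward}, $|\partial_\eta R_{ij}|\le2(V_{ii}U_{jj})^{1/2}/\eta$. We integrate this from $\eta$ to $1$, where $\|R\|\le1$, and obtain $R_{ij}\prec K$.

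For the bound on $t$, apply \eqref{ld} to the vectors $a_k=(U')^{1/2}\mathbf e_k$, whose squared norms are $U'_{kk}$. The bound on $s$ is symmetric. Next, \eqref{ld}, \eqref{ward} and $|V'_{jk}|^2\le V'_{jj}V'_{kk}$ give
\[
(V'x)_j\prec\Big(\frac\psi{N\eta}\Big)^{1/2}+\frac\psi q\prec\psi\,,\qquad(R'y)_j\prec\Big(\frac\psi{N\eta}\Big)^{1/2}+\frac Kq\prec N^{-2\tau/5}\,.
\]
Applying \eqref{ld} in $x$ with $y$ fixed, we find $\xi\prec(\psi/(N\eta))^{1/2}+1/q\prec N^{-2\tau/5}$. The bound on $\E_x\chi^2$ follows from \eqref{means} and $1/(N\eta)\le\psi$.

With very high probability we now have $1/2\le|z+\xi|^2\le2$. On this event,
\[
\frac1S=\frac1{|z+\xi|^2}+O\big(\min(1,st)\big)\,.
\]
Since $\min(1,st)\prec\min(\psi,\psi^2)$, expanding \eqref{schur} in $\xi$ gives \eqref{expand}.
\end{proof}

\begin{lemma}\label{lem:drift}
In the setting of Lemma \ref{lem:vertex}, let $J$ be deterministic with $S\le J$ with very high probability. Then
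\begin{equation}\label{drift}
\E'U_{nn}\le\frac{\rho'}{|z|^2}-\frac{(\rho')^3}{2J}+O_\prec\Big(\eta+\frac{\psi^2}{N\eta}\Big)\,.
\end{equation}
In addition, $\Delta:=\rho-\rho'$ satisfies
\begin{equation}\label{incr}
\Delta\prec\frac\psi{N\eta}\,,\qquad\E'\Delta\prec\frac{\psi^2}{N\eta}\,,\qquad\E'[U_{nn}\Delta]\prec\frac{\psi^3}{N\eta}\,,\qquad U_{nn}\Delta^2\prec\frac{\psi^3}{(N\eta)^2}\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{schur}, with very high probability,
\[
U_{nn}=\frac t{|z+\xi|^2}-\frac{st^2}{|z+\xi|^2S}\le\frac t{|z|^2}\Big(1-2\re\frac\xi z\Big)+Ct|\xi|^2-\frac{st^2}{2J}\,.
\]
By \eqref{means} we have $\E_x[t\xi]=0$ and $\E'[t|\xi|^2]\prec\psi^2/(N\eta)$. By independence, $\E'[st^2]\ge\E's\,(\E't)^2\ge(\rho')^3$. This proves \eqref{drift}.

Denote $\partial_\eta$ by a dot. From \eqref{dL} and \eqref{schur},
\[
N\Delta=\frac{\dot S}{2S}=-\re\big(R_{nn}\dot\xi\big)+\frac{\dot st+s\dot t}{2S}\,.
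\]
By \eqref{deta} and \eqref{ward}, we have $|\dot s|\le s/\eta$, $|\dot t|\le t/\eta$ and $|\dot\xi|=2|x^*R'U'y|\le2\sqrt{st}/\eta$. Since $st/S\prec\min(\psi,\psi^2)$, we get
\[
\Delta\prec\frac\psi{N\eta}\,,\qquad\Delta=\frac1N\re\frac{\dot\xi}z+O_\prec\Big(\frac{\psi\chi}{N\eta}\Big)\,.
\]
The variable $\dot\xi$ is linear in $x$, so $\E_x\dot\xi=\E_x[t\dot\xi]=0$. Now \eqref{incr} follows from $U_{nn}=t/|z|^2+O_\prec(\psi\chi)$, $U_{nn}\prec\psi$ and $\E_x\chi\prec\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diag}]
Let $K=N^\varepsilon$ for a fixed $\varepsilon\in(0,\tau/10]$. Hypothesis \eqref{hyp} is trivial at $\eta=1$. Assume that it holds at some $\eta$. Since $st\prec\psi^2$, we may take $J:=2+K^{1/4}\psi^2=2+K^{9/4}\gamma^2$. Since $K\le N^{1/100}$, the restrictions on $z$ and $\eta$ give
\begin{equation}\label{J}
J\eta\le CK^{9/4}\gamma^3\,,\qquad J(1-|z|)_+\le C\gamma^2\,,\qquad\frac J{N\eta}\le C\gamma\,.
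\end{equation}

We apply Lemma \ref{lem:exch} with $\theta_i=U_{ii}$, $\Lambda:=K^{3/4}\gamma$ and $\lambda:=\Lambda^2/(2J)$. The inequality $u^3\ge\Lambda^2u-\Lambda^3$, valid for $u\ge0$, turns \eqref{drift} into
\[
\E'\theta\le(1-\lambda)\rho'+\lambda\Lambda+O_\prec\Big(\eta+(1-|z|)_+\psi+\frac{\psi^2}{N\eta}\Big)\,.
\]
By \eqref{J}, the last term is $O_\prec(\lambda\Lambda)$. Also by \eqref{J}, the four bounds in \eqref{incr} are at most constant multiples of $\Lambda$, $\lambda\Lambda$, $\lambda\Lambda^2$ and $\lambda\Lambda^3$, respectively. Hence $\rho\prec\Lambda$, and likewise $\rho'\prec\Lambda$.

By \eqref{schur} and \eqref{sizes}, $U_{nn}+V_{nn}\prec\eta+\rho'+\psi/q^2\prec K^{3/4}\gamma$. By symmetry, the same holds for every index. Both $\eta U$ and $\eta V$ increase with $\eta$, by \eqref{deta}. So for $\eta'\in[K^{-1/8}\eta,\eta]$,
\[
U_{ii}(z,\eta')+V_{ii}(z,\eta')\prec K^{7/8}\gamma(z,\eta)\le K^{7/8+1/24}\gamma(z,\eta')\le K\gamma(z,\eta')\,.
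\]
Thus \eqref{hyp} holds at $\max(K^{-1/8}\eta,N^{-9/10})$. After $O(1/\varepsilon)$ steps it holds at $N^{-9/10}$. As $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

From now on, Lemmas \ref{lem:vertex} and \ref{lem:drift} are available with $K=1$. Set
\[
\eta_0:=N^{-3/4}\,.
\]

\begin{corollary}\label{cor:out}
If $|z|=1+\kappa$ with $N^{-1/2}\le\kappa\le N^{-1/4}$, then $\eta_0\tr U(z,\eta_0)\prec(N^{1/2}\kappa)^{-1/3}$.
\end{corollary}

\begin{proof}
Here $\psi=2N^{-1/4}$, and \eqref{drift} gives $\E'U_{nn}\le(1-\kappa)\rho'+O_\prec(N^{-3/4})$. The four bounds in \eqref{incr} are of order $N^{-1/2}$, $N^{-3/4}$, $N^{-1}$ and $N^{-5/4}$. So Lemma \ref{lem:exch} applies with $\lambda=\kappa$ and $\Lambda=N^{-1/4}(N^{1/2}\kappa)^{-1/3}$.
\end{proof}

\subsection{Regularized linear statistics}
For fixed $\delta\in(0,\tau/10]$, define
\[
\mathbf A_\delta:=\big\{z:\big||z|-1\big|\le N^{-1/2+\delta}\big\}\,,\qquad\mathbf S_\delta:=\mathbf A_\delta\times[N^{-\delta}\eta_0,2\eta_0]\,.
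\]
On $\mathbf S_\delta$ we have $\gamma\le CN^{-1/4+\delta}$. Whenever we work on this domain, we use Lemma \ref{lem:vertex} with $K=1$ and
\begin{equation}\label{psi}
\psi:=N^{-1/4+\delta}\,,\qquad\chi:=|\xi|+\psi\prec1\,.
\end{equation}

\begin{lemma}\label{lem:lin}
Let $g$ be a real $C^2$ function supported in a disc of radius $r$ inside $\mathbf A_\delta$, with $|\nabla g|\le C/r$ and $|\nabla^2g|\le C/r^2$. Then
\[
\int\nabla^2g(z)\,L(z,\eta_0)\,\dd^2z\prec N^{3\delta}\,.
\]
\end{lemma}

\begin{proof}
Call the integral $\Theta$. We integrate by parts, using \eqref{dL} and the fact that $1/z$ is holomorphic on the support of $g$. This gives $\Theta=N^{-1}\sum_i\theta_i$ with
\[
\theta_i:=4N\re\int\partial_{\bar z}g\,\Big(R_{ii}+\frac1z\Big)\dd^2z\,.
\]
Since $\log|z|^2$ is harmonic there, $\Delta=\int\nabla^2g\,\log(S/|z|^2)\,\dd^2z$.

By \eqref{expand}, $R_{nn}+1/z=\xi/z^2+O_\prec(\chi^2)$. Therefore
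\[
\E'\theta\prec Nr\psi^2\,,\qquad\E'\theta^2\prec(Nr\psi)^2\,,\qquad\E'\Delta^2\prec\psi^2\,,\qquad\Delta\prec1\,.
\]
By Cauchy--Schwarz, $\E'|\theta\Delta|\prec Nr\psi^2$, and $Nr\psi^2\le N^{3\delta}$. Now apply Lemma \ref{lem:exch} to $\pm\theta_i$ with $\lambda=1$ and $\Lambda=N^{3\delta}$.
\end{proof}

\section{The expectation of $A$}\label{sec4}

We write $A=B+\mu\,\mathbf e\mathbf e^*$, where $B=A-\E A$, $\mathbf e=N^{-1/2}\one$, $\one=(1,\dots,1)^*$ and $\mu=q/(1-p)$. A superscript on $L$ indicates the underlying matrix. The next result says that the expectation changes $L$ essentially by a harmonic function of $z$.

\begin{proposition}\label{prop:mean}
On $\mathbf S_\delta$ we have $L^A=L^B+\log|1-\mu/z|^2+O_\prec(N^{-1/5})$.
\end{proposition}

\begin{proof}
Put $r_i:=\sum_jG_{[ij]}$ and $\Gamma:=N^{-1}\sum_ir_i$. For $n=N$, formula \eqref{rank1} reads
\[
L^A-L^B=\log\big(|1+\mu\Gamma_{21}|^2+\mu^2\,\Gamma_{11}\Gamma_{22}\big)\,.
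\]
As $|1-\mu/z|\asymp\mu$ and $N\psi^5\le N^{-1/5}$, it suffices to prove $\Gamma-M\prec N\psi^5$. We show that, for deterministic $\Lambda_0\in[N\psi^5,N]$,
\begin{equation}\label{improve}
\tr\Gamma\prec\Lambda_0\qquad\Longrightarrow\qquad\Gamma-\tfrac nNM\prec\varsigma\Lambda_0\,,\qquad\text{where }\ \varsigma:=(N\psi^5/\Lambda_0)^{1/6}\in[\psi,1]\,.
\end{equation}
Since $\tr\Gamma\le2/\eta\le N$ and $\tr M=0$, iterating \eqref{improve} gives the claim.

\emph{Step 1. A priori sizes.} By \eqref{block},
\begin{equation}\label{ra}
r_n=G_{[nn]}(I+a)\,,\qquad N(\Gamma-\Gamma')=(I+\tilde a)\,G_{[nn]}(I+a)\,,
\end{equation}
where
\[
a:=\begin{pmatrix}-x^*R'\one&-x^*V'\one\\y^*U'\one&-y^*R'^*\one\end{pmatrix},\qquad\tilde a:=\begin{pmatrix}\bar a_{11}&-\bar a_{21}\\-\bar a_{12}&\bar a_{22}\end{pmatrix}.
\]
Put $\fa:=(N\psi\Lambda_0)^{1/2}$ and note that $\psi\fa\ge N\psi^4\ge1$. By \eqref{ward},
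\[
\frac1N\sum_k\|r_k\|_{\rm HS}^2=\frac{\tr\Gamma}\eta\prec\fa^2\,.
\]
The entries of $a$ are linear forms in $x$ or $y$, with coefficients taken from the $r_k'$. So \eqref{ld} and \eqref{ra} give
\[
\|a\|+\|r_n\|\prec\fa+q^{-1}\max_k\|r_k'\|\,.
\]
By symmetry, the same bound holds for every $\|r_k\|$. Starting from $\|r_k\|\le N^2$ and iterating a bounded number of times, we get $a\prec\fa$ and $r_k\prec\fa$.

\emph{Step 2. Cancellations.} By \eqref{expand}, \eqref{ra} and $\chi\fa\ge1$,
\begin{gather*}
r_n-M=(M+M_1)a+O_\prec(\chi^2\fa)=Ma+O_\prec(\chi\fa)\,,\\
N(\Gamma-\Gamma')-M=\tilde aMa+O_\prec(\chi\fa^2)\,.
\end{gather*}
The first row of $a$ is linear in $x$, and the second row is linear in $y$. The entries of $(M+M_1)a$ are combinations of
\[
a_{1j}\,,\quad a_{2j}\,,\quad t\,a_{1j}\,,\quad s\,a_{2j}\,,\quad\xi a_{1j}\,,\quad\bar\xi a_{2j}\,.
\]
Each of these vanishes under $\E_x$ or under $\E_y$.

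Since $M$ is off-diagonal, each entry of $\tilde aMa$ is bilinear in $(x,y)$. Its product with an entry of $Ma$, with or without complex conjugates, is therefore linear in one of $x,y$. Hence this product vanishes under $\E'$.

Now let $\theta_i$ be plus or minus the real or imaginary part of a fixed entry of $r_i-M$. We have shown that
\begin{gather*}
\E'\theta\prec\psi^2\fa=\varsigma^3\Lambda_0\,,\qquad\E'[\theta\Delta]\prec\frac{\psi\fa^3}N=\varsigma^3\Lambda_0^2\,,\\
\theta\Delta^2\prec\frac{\fa^5}{N^2}=\varsigma^3\Lambda_0^3\,,\qquad\Delta\prec\frac{\fa^2}N=\psi\Lambda_0\,.
\end{gather*}
Lemma \ref{lem:exch} with $\lambda=1$ and $\Lambda=\varsigma\Lambda_0$ gives \eqref{improve}.
\end{proof}

\section{Comparison with the Ginibre ensemble}\label{sec5}

Fix $k$. Let $\nu_1,\dots,\nu_k$ be deterministic real signed measures on $\mathbf S_\delta$ with total variation $O(1)$. Set $\nu:=\sum_l|\nu_l|$ and
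\[
Y\equiv Y(B):=\Big(\int L\,\dd\nu_1,\dots,\int L\,\dd\nu_k\Big)\,.
\]
Recall $\psi$ and $\chi$ from \eqref{psi}.

\begin{proposition}\label{prop:comp}
Let $n=N$, and let $\Phi:\R^k\to\R$ have partial derivatives of orders $1$ to $4$ bounded by a constant. Then
\[
\E\,\Phi(Y(B))-\E\,\Phi(Y(W))\prec N\psi^4/q=N^{4\delta}/q\,.
\]
\end{proposition}

The third-order terms in the Taylor expansion involve the monomials
\begin{equation}\label{mono}
Q_{ji}=R_{ji}(\alpha_1)R_{ji}(\alpha_2)R_{ji}(\alpha_3)\qquad\text{or}\qquad Q_{ji}=R_{ji}(\alpha_1)U_{ii}(\alpha_2)V_{jj}(\alpha_2)\,,
\end{equation}
where $\alpha_1,\alpha_2,\alpha_3\in\mathbf S_\delta$. These have size $\psi^3$, and the next lemma gains one more factor $\psi$ in expectation.

\begin{lemma}\label{lem:34}
Let $j<n$ and $v:=(R'y)_j$. On $\mathbf S_\delta$ the following hold.
\begin{enumerate}
\item[(i)] We have $R_{jn}\prec|v|+\psi$ and $\E|v|^4\prec\psi^4$.
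\item[(ii)] If $\Psi:\R^k\to\R$ is bounded and Lipschitz, then $\E[\Psi(Y)Q_{jn}]\prec\psi^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{block}, $R_{jn}=-R_{nn}v+U_{nn}(V'x)_j$. Lemma \ref{lem:vertex} and \eqref{block} then give
\begin{equation}\label{off}
R_{jn}=v/z+O_\prec\big(|v|\chi+\psi^2\big)\,,\qquad V_{jj}=V_{jj}'+O_\prec\big(|v|^2+\psi^2\big)\,.
\end{equation}

(i) The first claim follows from \eqref{off}. Let $m_n:=\E|R_{12}|^4$ for the matrix of size $n$, so that $m_n\prec\E|v|^4+\psi^4$. By \eqref{ros} and \eqref{ward},
\[
\E|v|^4\le C\,\E\Big(\frac{V'_{jj}}{N\eta}\Big)^2+\frac C{Nq^2}\sum_{i<n}\E|R'_{ji}|^4\prec\psi^4+\frac{m_{n-1}}{q^2}\,.
\]
Here the term $i=j$ contributes $O_\prec(1/N)$, and $1/N\le\psi^4$. We start from $m_n\prec1$ and iterate a bounded number of times. This gives $m_n\prec\psi^4$, and (i) follows.

(ii) By symmetry, $T_n:=\E[\Psi(Y)Q_{jn}]$ does not depend on $j<n$. Put
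\[
\hat v:=\psi+\sum_{l=1}^3|v(\alpha_l)|\,,\qquad\hat\chi:=\sum_{l=1}^3\chi(\alpha_l)+\int\chi\,\dd\nu\,.
\]
Since $\log|z|^2=O(\psi)$ on $\mathbf A_\delta$, \eqref{schur} and \eqref{expand} give $\Psi(Y)=\Psi(Y')+O_\prec(\hat\chi)$. Together with \eqref{off} and \eqref{expand}, this yields
\[
\Psi(Y)Q_{jn}=c_0\,\Psi(Y')\,\widetilde Q+O_\prec\big(\hat v^3\hat\chi+\hat v^4\big)\,.
\]
Here $c_0=O(1)$ is deterministic, and in the two cases of \eqref{mono},
\[
\widetilde Q=v(\alpha_1)v(\alpha_2)v(\alpha_3)\qquad\text{or}\qquad\widetilde Q=v(\alpha_1)\,t(\alpha_2)\,V'_{jj}(\alpha_2)\,.
\]
The variable $\hat v$ does not depend on the last row, and $\E_x\hat\chi\prec\psi$. So by (i), the error has expectation $O_\prec(\psi^4)$.

The entries of $y$ are independent and centered. Hence, in both cases,
\[
\E_y\widetilde Q=\E[B_{12}^3]\,\sum_{i<n}Q'_{ji}\,,\qquad\text{where }\ \E[B_{12}^3]=O\Big(\frac1{Nq}\Big)\,.
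\]
The term $i=j$ is again $O_\prec(1/N)$. We conclude that $|T_n|\prec\psi^4+|T_{n-1}|/q$. Starting from $T_n\prec1$ and iterating, we get (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Let $b_0$ and $b_1$ be distributed as the entries of the given matrix and of $W$, respectively. For $u\in[0,1]$, let $B$ now have i.i.d.\ entries with law $(1-u)\,\mathrm{Law}(b_0)+u\,\mathrm{Law}(b_1)$, independent of $b_0$ and $b_1$. This law is admissible, uniformly in $u$. With $\Phi_{ij}(h):=\Phi\big(Y(B+h\,\mathbf e_i\mathbf e_j^*)\big)$, we have
\begin{equation}\label{interp}
\frac{\dd}{\dd u}\E\,\Phi(Y(B))=\sum_{i,j}\E\big[\Phi_{ij}(b_1-B_{ij})-\Phi_{ij}(b_0-B_{ij})\big]\,.
\end{equation}

By \eqref{rank1}, adding $h$ to $B_{ij}$ increases $L$ by $\ell(h)=\log|1+h\omega_{ij}|^2$, where
\[
\omega_{ij}:=\re R_{ji}+\ii\big((\im R_{ji})^2+U_{ii}V_{jj}\big)^{1/2}\,,\qquad\omega_{ij}\prec|R_{ji}|+\psi\prec1\,.
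\]
All increments in \eqref{interp} are $O_\prec(1/q)$. So with very high probability, $|\Phi_{ij}^{(4)}(h)|\le C\int|\omega_{ij}|^4\,\dd\nu$ for all relevant $h$.

We expand \eqref{interp} at $h=0$ and average over $b_0$ and $b_1$. Their first two moments agree and $\E b_1^3=0$, so the $(i,j)$ term equals
\begin{equation}\label{taylor}
-\frac16\,\E[b_0^3]\;\E\,\Phi_{ij}'''(0)+O\Big(\E\Big[\big(b_0^4+b_1^4+B_{ij}^4\big)\int|\omega_{ij}|^4\,\dd\nu\Big]\Big)+O(N^{-D})\,.
\end{equation}
For $i=j$, this is $O_\prec(1/(Nq))$.

For $i\ne j$, we may assume $i=n$ by symmetry. The variable $v$ of Lemma \ref{lem:34} is independent of $B_{nj}$. By part (i) of that lemma, the second term in \eqref{taylor} is $O_\prec(\psi^4/(Nq^2))$. For the first term, note that
\begin{gather*}
\ell'(0)=2\re R_{ji}\,,\qquad\ell''(0)=2U_{ii}V_{jj}-2\re R_{ji}^2\,,\\
\ell'''(0)=4\re R_{ji}^3-12\,U_{ii}V_{jj}\re R_{ji}\,.
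\end{gather*}
Also, $\overline{R_{ji}(z,\eta)}=R_{ji}(\bar z,\eta)$, because $B$ is real. By the chain rule, $\Phi_{ij}'''(0)$ is thus a finite sum of integrals of $\Psi(Y)Q_{ji}$ against deterministic measures of bounded mass. Here $\Psi$ is a partial derivative of $\Phi$ of order $1$, $2$ or $3$, and $Q_{ji}$ is as in \eqref{mono}. By Lemma \ref{lem:34}(ii), the first term in \eqref{taylor} is $O_\prec(\psi^4/(Nq))$.

Summing over $i,j$ and integrating over $u$ completes the proof.
\end{proof}

\section{Edge universality of $A$}\label{sec6}

In this section $n=N$, $B=A-\E A$, and $Z$ stands for $A$ or $W$. Fix $w$ with $|w|=1$ and a constant $C_0$, and let $\cW:=D(w,C_0N^{-1/2})$. In terms of the singular values $\sigma_i$ of $Z-z$, define
\begin{align*}
\cE_\eta(z)&:=L(z,\eta)-L(z,0)=\sum_i\log\Big(1+\frac{\eta^2}{\sigma_i^2}\Big)\,,\\
\cD_\eta(z)&:=L(z,2\eta)-L(z,\eta)=\sum_i\log\Big(1+\frac{3\eta^2}{\sigma_i^2+\eta^2}\Big)\,.
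\end{align*}
The regularization error $\cE_\eta$ is nonnegative and increases with $\eta$. We have
\begin{equation}\label{ED}
\eta\tr U\le\cD_\eta\le3\eta\tr U\,,\qquad\min(1,\cE_\eta)\le2\min(1,\cD_\eta)\,.
\end{equation}
The first bound follows from $u\le\log(1+3u)\le3u$ on $[0,1]$. For the second, note that $\cD_\eta<1/2$ forces all $\sigma_i\ge\eta$, and then $\cE_\eta\le2\eta\tr U$.

The logarithm is locally integrable, so $\int_\cW\cE_{\eta_0}\le N^C(1+\|Z\|)$. This integral therefore has polynomially bounded moments, as our conventions require.

\subsection{Removing the regularization}
We use the classical weak Harnack inequality: if $h\ge0$ is superharmonic on $D(z_0,4r)$, then
\begin{equation}\label{harnack}
\int_{D(z_0,2r)}h^2\,\dd^2z\le Cr^2h(z_0)^2\,.
\end{equation}
Here is the short argument. Rescale to the unit disc. By the Riesz decomposition \cite[Chapter 4]{Ran95}, $h$ is a nonnegative harmonic function plus a positive mixture of the Green functions $\log|(1-\bar az)/(z-a)|$. By Minkowski's inequality, it suffices to check \eqref{harnack} for each piece. For the harmonic part and for $|a|>3/4$, it follows from Harnack's inequality. For $|a|\le3/4$, the Green function has bounded $L^2$-norm and is at least $\log(4/3)$ at the origin.

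\begin{lemma}\label{lem:L2}
For $Z\in\{A,W\}$ we have $N\int_\cW\cE_{\eta_0}^2\,\dd^2z\prec1$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,\tau/10]$. Put $r:=N^{-1/2+\delta}/10$ and $z_0:=(1+r)w$, so that $\cW\subset D(z_0,2r)$ and $D(z_0,8r)\subset\mathbf A_\delta$.

Corollary \ref{cor:out} and \eqref{ED} give $\cD_{\eta_0}(z_0)\prec N^{-\delta/3}$ for $B$ and for $W$. By Proposition \ref{prop:mean}, the same holds for $A$. Hence $\cE_{\eta_0}(z_0)\le1$ with very high probability.

Next, let $g\ge0$ be a smooth cutoff function which equals $1$ on $D(z_0,4r)$ and is supported in $D(z_0,8r)$. Since $\nabla^2L\ge0$, Lemma \ref{lem:lin} gives
\[
\int_{D(z_0,4r)}\nabla^2L(z,\eta_0)\,\dd^2z\le\int\nabla^2g(z)\,L(z,\eta_0)\,\dd^2z\prec N^{3\delta}\,.
\]
For $Z=A$ we also used Proposition \ref{prop:mean} and the harmonicity of $\log|1-\mu/z|$. On $D(z_0,4r)$, define
\[
P(z):=\frac1{2\pi}\int_{D(z_0,4r)}\log\frac{8r}{|z-u|}\;\nabla^2L(u,\eta_0)\,\dd^2u\ \ge0\,.
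\]
By \eqref{dL}, $\nabla^2L\le4N^3$. Splitting the integral at $|u-z_0|=N^{-2}$, we get $P(z_0)\prec N^{3\delta}$.

The function $L(\cdot,\eta_0)+P$ is harmonic on $D(z_0,4r)$, and $L(\cdot,0)$ is subharmonic. So $h:=\cE_{\eta_0}+P$ is nonnegative and superharmonic, with $h(z_0)\prec N^{3\delta}$. By \eqref{harnack},
\[
N\int_\cW\cE_{\eta_0}^2\,\dd^2z\le CNr^2h(z_0)^2\prec N^{8\delta}\,.
\]
As $\delta$ is arbitrary, the lemma follows.
\end{proof}

The next lemma is an averaged form of the Gaussian estimate of \cite{CES20}, with a loss of $N^\varepsilon$.

\begin{lemma}\label{lem:wegner}
For $Z=W$ and $0<\eta\le\eta_0$ we have $N\,\E\int_\cW\cE_\eta\,\dd^2z\prec\eta/\eta_0$.
\end{lemma}

\begin{proof}
Write $\partial_{ij}:=\partial/\partial W_{ij}$. Gaussian integration by parts gives
\[
\E\sum_{i,j}\partial_{ij}^2L=N\,\E\sum_{i,j}W_{ij}\,\partial_{ij}L\,.
\]
By \eqref{rank1} and $R(W-z)=I-\eta V$,
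\begin{align*}
\sum_{i,j}W_{ij}\,\partial_{ij}L&=2\re\tr RW\le2\re(N+z\tr R)\,,\\
\sum_{i,j}\partial_{ij}^2L&=2(\tr U)^2-2\re\sum_{i,j}R_{ji}^2\ge2\tr U^2-2\tr R^*R=-\partial_\eta^2L\,.
\end{align*}
Therefore
\begin{equation}\label{concave}
-\partial_\eta^2\,\E L\le2N\mathcal J\,,\qquad\text{where }\ \mathcal J(z,\eta):=\re\E\,(N+z\tr R)\,.
\end{equation}

Let $g\ge0$ be a smooth cutoff function which equals $1$ on $\cW$, is supported in the doubled disc, and satisfies $|\nabla g|\le CN^{1/2}$. On that disc, $\gamma(z,\eta_0)\le CN^{-1/4}$. By exchangeability, \eqref{expand} and $\E\xi=0$,
\[
\mathcal J(z,\eta_0)=N\re\E\,(1+zR_{NN})\prec N^{1/2}\,.
\]
By \eqref{dL}, $\mathcal J(z,\eta)-\mathcal J(z,\eta_0)=\re\big(z\,\partial_z\E[L(z,\eta_0)-L(z,\eta)]\big)$, and the bracket lies between $0$ and $\cE_{\eta_0}$. We integrate by parts in $z$ and use Lemma \ref{lem:L2} on the doubled disc. This gives
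\[
\int g\,\mathcal J(z,\eta)\,\dd^2z\prec N^{-1/2}\qquad\text{uniformly in }0<\eta\le\eta_0\,.
\]

Set $\phi(\eta):=N\int g\,\E\cE_\eta\,\dd^2z$ and fix $\varepsilon>0$. By \eqref{concave}, $-\phi''\le N^{3/2+\varepsilon}$ on $(0,\eta_0]$. By \eqref{dL} and Proposition \ref{prop:diag}, $\phi'(\eta_0)\le N^{3/4+\varepsilon}$. Hence $\phi'\le2N^{3/4+\varepsilon}$ on $(0,\eta_0]$. Since $\phi(0+)=0$ by dominated convergence, the claim follows.
\end{proof}

For the rest of the paper we take
\[
\delta:=\tau/10\,,\qquad\eta_*:=N^{-\delta}\eta_0\,.
\]
With this choice, the error in Proposition \ref{prop:comp} is $O_\prec(N^{-\delta})$.

\begin{lemma}\label{lem:small}
For $Z\in\{A,W\}$ we have $N\,\E\int_\cW\cE_{\eta_*}\,\dd^2z\prec N^{-\delta/2}$.
\end{lemma}

\begin{proof}
For $W$, this follows from Lemma \ref{lem:wegner}. For $A$, we apply Proposition \ref{prop:mean}, and then Proposition \ref{prop:comp} with $Y=\cD_{\eta_*}(z)$ and $\Phi=\tanh$. Together with \eqref{ED}, this gives, for $z\in\cW$,
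\[
\tfrac14\,\E\min(1,\cE^A_{\eta_*})\le\E\tanh\cD^A_{\eta_*}=\E\tanh\cD^W_{\eta_*}+O_\prec(N^{-\delta})\le\E\,\cE^W_{2\eta_*}+O_\prec(N^{-\delta})\,.
\]
By Lemma \ref{lem:wegner}, $N\,\E\int_\cW\min(1,\cE^A_{\eta_*})\prec N^{-\delta}$.

For $u\ge0$ we have $u\le(1+u)\min(1,u)^{1/2}$. So Cauchy--Schwarz and Lemma \ref{lem:L2} give
\[
N\int_\cW\cE^A_{\eta_*}\prec\Big(N\int_\cW\min(1,\cE^A_{\eta_*})\Big)^{1/2}\,.
\]
Taking expectations and using Jensen's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We first compare joint moments of linear statistics.

\begin{proposition}\label{prop:mom}
Fix $k$, $C_0$ and points $w_1,\dots,w_k$ on the unit circle. Let $f_1,\dots,f_k$ be $C^2$ functions supported in $D(0,C_0)$. Set $g_j(z):=f_j(N^{1/2}(z-w_j))$ and $\mathcal X_j^Z:=\sum_ig_j(\lambda_i)$, where $\lambda_i$ are the eigenvalues of $Z$. Then, uniformly in the $f_j$,
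\[
\E\prod_{j=1}^k\mathcal X_j^A-\E\prod_{j=1}^k\mathcal X_j^W\prec N^{-\delta/2}\prod_{j=1}^k\|f_j\|_{C^2}\,.
\]
\end{proposition}

\begin{proof}
By multilinearity, we may assume that each $f_j$ is real with $\|f_j\|_{C^2}\le1$. Put
\[
Y_j^Z(\eta):=\frac1{4\pi}\int\nabla^2g_j(z)\,L^Z(z,\eta)\,\dd^2z\,.
\]
Girko's formula says that $\mathcal X_j^Z=Y_j^Z(0)$. Hence, with $\cW_j:=D(w_j,C_0N^{-1/2})$,
\begin{equation}\label{girko}
\big|\mathcal X_j^Z-Y_j^Z(\eta)\big|\le CN\int_{\cW_j}\cE_\eta\,\dd^2z\,.
\end{equation}

Lemma \ref{lem:lin} applies to $g_j$ with arbitrarily small exponent, so $Y_j^B(\eta_0)\prec1$ and $Y_j^W(\eta_0)\prec1$. By Proposition \ref{prop:mean},
\begin{equation}\label{AB}
Y_j^A(\eta)=Y_j^B(\eta)+O_\prec(N^{-1/5})\qquad\text{for }\eta\in\{\eta_*,\eta_0\}\,.
\end{equation}
Now \eqref{girko} and Lemma \ref{lem:L2} show that $\mathcal X_j^Z$, $Y_j^Z(\eta_*)$ and $Y_j^B(\eta_*)$ are all $O_\prec(1)$. Using \eqref{girko} with Lemma \ref{lem:small}, and then \eqref{AB}, we obtain
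\begin{align*}
\E\prod_j\mathcal X_j^A&=\E\prod_jY_j^B(\eta_*)+O_\prec(N^{-\delta/2})\,,\\
\E\prod_j\mathcal X_j^W&=\E\prod_jY_j^W(\eta_*)+O_\prec(N^{-\delta/2})\,.
\end{align*}

Fix $\varepsilon>0$. Let $\Phi$ be a smooth function which equals $y_1\cdots y_k$ on $[-N^\varepsilon,N^\varepsilon]^k$ and whose derivatives of order at most $4$ are $O(N^{k\varepsilon})$. Replacing the two products on the right by $\Phi$ costs $O(N^{-D})$. By Proposition \ref{prop:comp}, the resulting expectations differ by $O_\prec(N^{k\varepsilon-\delta})$. Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By definition,
\[
\int F(\mathbf z)\,p_k^Z(\mathbf w+N^{-1/2}\mathbf z)\,\dd\mathbf z=N^k\binom Nk^{-1}\E\sum_{\text{distinct}}F\big(N^{1/2}(\lambda_{i_1}-w_1),\dots,N^{1/2}(\lambda_{i_k}-w_k)\big)\,,
\]
and the prefactor is bounded.

Suppose first that $F=f_1\otimes\dots\otimes f_k$. By inclusion--exclusion, the sum over distinct indices is a fixed linear combination, over the partitions $\pi$ of $\{1,\dots,k\}$, of the products
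\[
\prod_{I\in\pi}\ \sum_i\ \prod_{j\in I}g_j(\lambda_i)\,.
\]
If the points $w_j$, $j\in I$, are not all equal, then $\prod_{j\in I}g_j$ vanishes for large $N$. Otherwise it is a test function of the kind allowed in Proposition \ref{prop:mom}. So the left side of \eqref{eq:main} is $O_\prec\big(N^{-\delta/2}\prod_j\|f_j\|_{C^2}\big)$.

For general $F$, expand $F$ in a Fourier series on a cube containing its support in the interior. Multiply the series by a product of smooth cutoffs that is supported in the cube and equals $1$ on the support of $F$. This writes $F=\sum_mc_m\,f_{m,1}\otimes\dots\otimes f_{m,k}$ with a common compact support. The coefficients $c_m$ decay faster than any power of $|m|$, so $\sum_m|c_m|\prod_j\|f_{m,j}\|_{C^2}<\infty$.

The left side of \eqref{eq:main} is therefore $O_\prec(N^{-\tau/20})$, which proves \eqref{eq:main}. The last assertion of the theorem follows from the definition of $\mathrm p_{\mathbf w}$.
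\end{proof}

\end{document}
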